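\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[left=1in,right=1in,top=1.25in,bottom=1.25in]{geometry}

\newcommand{\skein}{\mathscr{S}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\hT}{\hat{T}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Tilt}{Tilt}
\DeclareMathOperator{\supp}{supp}
\newcommand{\id}{\mathrm{id}}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Categorifications of skein algebras]{Positive bases and categorifications of skein algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

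\thanks{2020 {\em Mathematics Classification:} Primary 57K31. Secondary 18M05, 13F60.\\
{\em Key words and phrases: Kauffman bracket skein algebra, positive basis, monoidal categorification.}}

\begin{abstract}
D.~Thurston asked whether the positivity of the bracelets basis or the bands basis of a skein algebra comes from a monoidal category. We show that for bracelets it does not. On a surface with positive genus or at least four punctures, other than the closed torus, they are neither the indecomposable objects of an additive monoidal category nor the simple objects of a rigid abelian one. For closed surfaces of genus at least two, we determine the simple objects of every tensor categorification in which simple closed curves are simple: they are multicurves colored by simple modules of quantum $SL_2$. We also show that every positive basis containing the simple closed curves of such a surface lies between the bracelets and the bands.
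\end{abstract}

\maketitle

\section{Introduction}

\subsection{Results}
Let $R$ be either $\BZ[q^{\pm1}]$, or $\BZ$ with $q=1$, and let $R_+$ be $\BZ_+[q^{\pm1}]$ or $\BZ_+$ accordingly. We write $\skein(\Sigma;R)$ for the Kauffman bracket skein algebra of $\Sigma=\Sigma_{g,p}$, the oriented surface of genus $g$ with $p$ punctures. A basis is {\em positive} when its structure constants lie in $R_+$.

The multicurves form a basis of $\skein(\Sigma;R)$. Given monic polynomials $P_n$ of degree $n$, one gets another basis $B_P$ by replacing $n$ parallel copies of a curve $a$ with $P_n(a)$. The Chebyshev polynomials, defined by $\hT_0=S_0=1$ and
\[\hT_n(t+t^{-1})=t^n+t^{-n},\qquad S_n(t+t^{-1})=t^n+t^{n-2}+\dots+t^{-n},\qquad n\ge1,\]
give the {\em bracelets basis} $B_{\hT}$ and the {\em bands basis} $B_S$.

Fock and Goncharov \cite{FG} and Thurston \cite{Thu} conjectured that the bracelets basis is positive. This is now a theorem, by work of Frohman and Gelca \cite{FrG}, Thurston \cite{Thu}, Bousseau \cite{Bou}, Mandel and Qin \cite{MQ}, and Arthamonov, Sarafannikov and Solovyev \cite{ASS}. Queffelec \cite{Que} proved that the bands basis is positive away from the closed torus. L\^e \cite{Le} and L\^e, Thurston and Yu \cite{LTY} showed that an integer sequence $(P_n)$ giving a positive basis over $\BZ[q^{\pm1}]$ lies between $(\hT_n)$ and $(S_n)$ when $g\ge1$ or $p\ge4$.

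Positivity suggests a monoidal category. Thurston \cite[Section~1.1]{Thu} asked whether there is one that makes the positivity of the bracelets or of the bands manifest, with sums becoming either direct sums or composition series. We give the two options their usual meanings. Let $B$ be a basis containing $1$, and put $q^\BZ B=\{q^nx:n\in\BZ,\ x\in B\}$.
\begin{itemize}
\item An {\em additive categorification} of $B$ is an additive monoidal category, linear over a field, with finite dimensional morphism spaces and split idempotents. Its split Grothendieck ring is identified with $\skein(\Sigma;R)$, and the classes of indecomposable objects form the set $q^\BZ B$.
\item An {\em abelian categorification} of $B$ is a rigid abelian monoidal category whose objects have finite length. Its Grothendieck ring is identified with $\skein(\Sigma;R)$, and the classes of simple objects form the set $q^\BZ B$.
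\end{itemize}
Either one forces $B$ to be positive. Our first result answers the question for bracelets.

\begin{thm}\label{thm-bracelets}
Suppose $g\ge1$ or $p\ge4$. The following are equivalent.
\begin{enumerate}
\item[(a)] The bracelets basis of $\skein(\Sigma;R)$ has an additive categorification.
\item[(b)] The bracelets basis of $\skein(\Sigma;R)$ has an abelian categorification.
\item[(c)] $\Sigma$ is the closed torus.
\end{enumerate}
\end{thm}

The same argument excludes abelian categorifications of the theta bases of cluster algebras from unpunctured surfaces other than the disk; see Corollary~\ref{cor-theta}.

Next we ask which bases can occur. Fix an algebraically closed field $k$. A {\em tensor categorification} is an abelian categorification which is $k$-linear with finite dimensional morphism spaces. For $\zeta\in k^\times$, let $\Rep_\zeta$ be the category of finite dimensional representations of quantum $SL_2$ at $\zeta$, with simple objects $L(n)$, $n\ge0$. The character of $L(n)$ is
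\begin{equation}\label{eqn-char}
P^\zeta_n(t+t^{-1})=\sum_j t^{n-2j},
\end{equation}
where the sum is over those $0\le j\le n$ for which the quantum binomial coefficient $\genfrac[]{0pt}{}{n}{j}_\zeta$ is nonzero in $k$. We have $P^\zeta_n=S_n$ if $\zeta$ is not a root of unity, or if $\zeta=\pm1$ and $k$ has characteristic $0$.

\begin{thm}\label{thm-simple}
Let $\Sigma$ be closed of genus at least $2$. Let $\cC$ be a tensor categorification of any basis of $\skein(\Sigma;R)$ which contains all simple closed curves.

(a) For each simple closed curve $a$ there are $\zeta_a\in k^\times$ and an exact, fully faithful monoidal functor $\Phi_a:\Rep_{\zeta_a}\to\cC$ such that $\Phi_a L(1)$ has class $a$.

(b) If $a_1,\dots,a_r$ are distinct disjoint curves, then $\Phi_{a_1}L(n_1)\ot\dots\ot\Phi_{a_r}L(n_r)$ is simple. Up to powers of $q$, the classes of the simple objects of $\cC$ are exactly the products
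\[P^{\zeta_{a_1}}_{n_1}(a_1)\cdots P^{\zeta_{a_r}}_{n_r}(a_r).\]
\end{thm}

No braiding, semisimplicity or mapping class group symmetry is assumed. For the bases $B_P$ we can also treat punctured surfaces.

\begin{thm}\label{thm-poly}
Suppose $g\ge1$ or $p\ge4$, and $\Sigma$ is not the closed torus. Let $\cC$ be a tensor categorification of $B_P$.

(a) There is $\zeta\in k^\times$ such that $(P_n)=(P^\zeta_n)$.

(b) Suppose in addition that $g\ge1$, and that $\cC$ has a pivotal structure for which the simple object of class $q$ has dimension $1$. Then $(P_n)$ is $(S_n)$ or the sequence of characters of the simple modules of the algebraic group $SL_2$ over $k$. In characteristic $0$, therefore, $B_P$ is the bands basis.
\end{thm}

In \cite{LTY} it is noted that representation theory favors $(S_n)$ over $(\hT_n)$. Theorem~\ref{thm-poly} shows that a categorification has no other choice than representation theory.

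The proof of Theorem~\ref{thm-simple} uses the following extension of the bounds of \cite{LTY}. The basis is no longer assumed to come from polynomials, or to have integer coefficients.

\begin{thm}\label{thm-bounds}
Let $\Sigma$ be closed of genus at least $2$, and let $B$ be a positive basis of $\skein(\Sigma;R)$ containing $1$ and all simple closed curves. After rescaling its elements by powers of $q$, one can write $B=\{B_\gamma\}$, with $\gamma$ ranging over multicurves, so that the following hold.

(a) $B_\gamma-\gamma$ is an integer combination of proper sub-multicurves of $\gamma$.

(b) Each $B_\gamma$ is a $\BZ_+$-linear combination of bracelets.

(c) If $R=\BZ[q^{\pm1}]$, each band is a $\BZ_+$-linear combination of the $B_\gamma$.
\end{thm}

\begin{remark}
Apart from the torus, we do not construct any categorification, and we do not decide which families $(\zeta_a)$ occur. Duals are assumed in the abelian case, though not in the additive case. Triangulated categorifications are not restricted by our results. Queffelec and Wedrich \cite{QW} conjectured that one comes from Khovanov homology, and Allegretti, Kim and Shan \cite{AKS} constructed one in genus $0$.
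\end{remark}

\subsection{Related work}
Categorification of a basis by simple objects goes back to Hernandez and Leclerc \cite{HL}. Theorem~\ref{thm-simple} is in the spirit of the theorem of Kazhdan and Wenzl \cite{KW}, which recognizes quantum $SL_n$ from its fusion rules. Here the fusion rules of the powers of a curve are not given, and we extract them from the curves that cross it. In the foam categories of \cite{QW,Que}, Jones--Wenzl projectors act on parallel curves by construction. The passage from the Temperley--Lieb category to $\Rep_\zeta$ in Lemma~\ref{lemma-recognize} is a known argument; compare \cite{Ost,BEO,Dec}. The last two steps in the proof of Theorem~\ref{thm-bounds} follow the method of \cite{Le,LTY}.

Theorem~\ref{thm-bracelets} is proved in Section~\ref{sec-bracelets}, Theorem~\ref{thm-bounds} in Section~\ref{sec-bounds}, and Theorems~\ref{thm-simple} and~\ref{thm-poly} in Section~\ref{sec-simple}.

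\section{Skein algebras}

\subsection{Basic definitions}
We use the conventions of \cite{LTY}. A crossing equals $q$ times one smoothing plus $q^{-1}$ times the other, a trivial loop equals $-q^2-q^{-2}$, and the product is stacking.

A {\em curve} is an isotopy class of simple closed curves not bounding a disk; it may be peripheral. A {\em multicurve} is a product $\gamma=a_1^{n_1}\cdots a_r^{n_r}$ of distinct disjoint curves, possibly empty. It is {\em reduced} if all $n_i$ equal $1$. We write $\mu\le\gamma$ if $\mu$ is obtained from $\gamma$ by lowering exponents. The multicurves are an $R$-basis of $\skein(\Sigma;R)$ \cite{Prz}. Reflection of the thickened surface gives the {\em bar involution}, an anti-automorphism which fixes the multicurves and inverts $q$.

Suppose $\Sigma$ is closed and $\lambda$ is a curve. Let $\deg_\lambda x$ be the largest geometric intersection number $i(\lambda,\gamma)$ among the multicurves $\gamma$ occurring in $x\neq0$. Then
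\begin{equation}\label{eqn-deg}
\deg_\lambda(xy)=\deg_\lambda x+\deg_\lambda y.
\end{equation}
The inequality $\le$ is seen by resolving crossings. Equality at $q=-1$ is \cite[Proposition~1.2]{MS}, and it carries over to $q=1$ by the isomorphism of \cite{Bar}, which only changes the signs of multicurves. Over $\BZ[q^{\pm1}]$, divide the top degree parts of $x$ and $y$ by the largest possible powers of $q-1$ and set $q=1$. In particular $\skein(\Sigma;R)$ has no zero divisors.

\subsection{Bases}
Call a positive basis $B=\{B_\gamma\}$ {\em admissible} if it contains all curves, each $B_\gamma-\gamma$ is a combination of multicurves $\mu<\gamma$, and each $B_\gamma$ is an $R_+$-linear combination of bracelets. If $g\ge1$ or $p\ge4$, every positive basis of the form $B_P$ is admissible by \cite[Theorem~2.4(a)]{LTY}.

\begin{lemma}\label{lemma-admissible}
Let $B$ be admissible. Then each $B_\gamma$ has integer coefficients, every reduced multicurve belongs to $B$, and for each curve $a$ one has $B_{a^2}=a^2-m_a$ with $m_a\in\{0,1,2\}$.
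\end{lemma}

\begin{proof}
A multicurve $\gamma$ is a product of elements of $B$. Hence $\gamma-B_\gamma$ is an $R_+$-linear combination of $B$, and so of bracelets. But $\gamma$ is a $\BZ_+$-linear combination of bracelets. Thus the coefficients of $B_\gamma$ in the bracelets basis are integers, lying between $0$ and those of $\gamma$. Finally, a reduced multicurve is a bracelet, and $a^2=\hT_2(a)+2$.
\end{proof}

\subsection{Curves on basic surfaces}\label{sec-curves}
From now on $g\ge1$ or $p\ge4$, and $\Sigma$ is not the closed torus unless we say so. Let $a$ be a non-peripheral curve.

If $a$ is nonseparating, it lies in a one-holed torus with boundary curve $u$. Put $\nu=1$ in this case. If $a$ is separating, it lies in a four-holed sphere with boundary curves $\gamma_1,\gamma_2$ on one side of $a$ and $\gamma_3,\gamma_4$ on the other. Put $\nu=2$ in this case. In the coordinates of \cite[Section~3]{LTY}, let $a=(1,0)$, $a'=(1,2)$ and $b_j=(j,1)$. These are distinct curves in $\Sigma$, and the $b_j$ cross $a$.

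If $g=0$, the $\gamma_i$ are distinct. If $g\ge1$, we always choose $\gamma_1$ and $\gamma_2$ nonseparating. Then every $b_j$ is nonseparating, because a curve which stays on their side of $a$ and meets $\gamma_1$ once has odd intersection with $b_j$.

The following formulas are in \cite[Sections~4 and~5]{LTY}, up to a mapping class:
\begin{align}
ab_j&=q^\nu b_{j+1}+q^{-\nu}b_{j-1}+c_j,\label{eqn-abj}\\
b_1b_0&=q^\nu a'+q^{-\nu}a+c.\label{eqn-b1b0}
\end{align}
For the torus, $c_j=c=0$. For the sphere, $c=\gamma_1\gamma_2+\gamma_3\gamma_4$, and $c_j$ is $\gamma_1\gamma_3+\gamma_2\gamma_4$ for even $j$ and $\gamma_1\gamma_4+\gamma_2\gamma_3$ for odd $j$. For the torus,
\begin{equation}\label{eqn-torus}
b_1b_{-1}=q^2b_0^2+q^{-2}a^2+u-q^2-q^{-2}.
\end{equation}
For the sphere, when $g=0$,
\begin{equation}\label{eqn-sphere}
b_1b_{-1}=q^4b_0^2+q^{-4}a^2+\sum_{i=1}^4\gamma_i^2-(q^2+q^{-2})^2+(\text{nonempty reduced multicurves}).
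\end{equation}
In both cases, over $\BZ[q^{\pm1}]$ and for $n\ge1$,
\begin{equation}\label{eqn-lowest}
b_nb_0=q^{-\nu n}S_n(a)+(\text{multicurves times higher powers of }q).
\end{equation}

\section{Monoidal categories}

\subsection{Basic definitions}
Our reference is \cite{EGNO}. In a rigid abelian monoidal category with simple unit $\one$, tensoring with a nonzero object is exact and faithful. An object $X$ has duals $X^*$ and ${}^*X$. If it is isomorphic to one of them, it is isomorphic to both and is called {\em self-dual}. In that case
\[\Hom(X\ot Y,Z)\cong\Hom(Y,X\ot Z),\qquad \Hom(Y\ot X,Z)\cong\Hom(Y,Z\ot X).\]
A simple object $X$ is self-dual if $\one$ is a subobject or a quotient of $X\ot X$. We call an object {\em unipotent} if all of its composition factors are $\one$.

In an abelian categorification we use the same symbol for an element of $q^\BZ B$ and for the corresponding simple object. A {\em tensor category} is a $k$-linear rigid abelian monoidal category with simple unit, objects of finite length, and finite dimensional morphism spaces.

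\begin{lemma}\label{lemma-brick}
Let $Z$ be an object of a tensor category with $\End(Z)=k$. If $Z$ and all its composition factors are self-dual, then $Z$ is simple.
\end{lemma}

\begin{proof}
Let $Y\subset Z$ be simple. Dualizing the inclusion gives an epimorphism $Z\to Y$. So $Z$ has an endomorphism with image $Y$, and this must be invertible.
\end{proof}

\subsection{Quantum $SL_2$}
By $\Rep_\zeta$ we mean the finite dimensional comodules over the quantized coordinate algebra $\mathcal{O}_\zeta(SL_2)$. The object $V=L(1)$ has a cup $\one\to V\ot V$ and a cap $V\ot V\to\one$ with composite $-\zeta-\zeta^{-1}$. We use the following standard facts; see \cite{Don,Jan,STWZ}.

\begin{enumerate}
\item[(Q1)] $\Rep_\zeta$ is a highest weight category with Grothendieck ring $\BZ[x]$, where $x=[V]$. Its simple objects are self-dual, $[L(n)]=P_n^\zeta(x)$, and $\one$ has no nonsplit self-extension.
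\item[(Q2)] In $V^{\ot n}$, let $K_n$ be the intersection of the kernels of the $n-1$ caps, and let $I_n$ be the sum of the images of the $n-1$ cups. Then $\Delta(n)=K_n$ is the standard object, $\nabla(n)=V^{\ot n}/I_n$ is the costandard object, and $L(n)=K_n/(K_n\cap I_n)$.
\item[(Q3)] The category $\Tilt_\zeta$ of tilting modules is the additive Karoubi envelope of the Temperley--Lieb category with circle value $-\zeta-\zeta^{-1}$. Thus $\dim\Hom(V^{\ot n},\one)=C_{n/2}$, the Catalan number, read as $0$ for odd $n$. As for any highest weight category of this kind, $K^b(\Tilt_\zeta)\to D^b(\Rep_\zeta)$ is an equivalence.
\item[(Q4)] For each $M\in\Rep_\zeta$ there is a nonzero tilting module $W$ with $M\ot W$ tilting.
\end{enumerate}
In (Q4) one takes for $W$ a Steinberg module $\Delta(N)=\nabla(N)$ with $N$ large. By Kempf vanishing, $M\ot W$ then has both a costandard and a standard filtration.

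Let $X$ be a self-dual simple object of a tensor category. It has a cup $\eta:\one\to X\ot X$ and a cap $\varepsilon:X\ot X\to\one$ satisfying both zigzag identities. The scalar $\delta_X=\varepsilon\eta$ does not depend on their choice.

\begin{lemma}\label{lemma-recognize}
Let $X$ be a self-dual simple object of a tensor category $\cC$, and write $\delta_X=-\zeta-\zeta^{-1}$. Suppose that the powers of $[X]$ are linearly independent, that all composition factors of all $X^{\ot n}$ are self-dual, and that
\[\dim\Hom(X^{\ot n},\one)\le C_{n/2}\qquad\text{for all }n.\]
Then there is an exact, fully faithful monoidal functor $\Phi:\Rep_\zeta\to\cC$ with $\Phi V=X$. It takes simple objects to simple objects, and its essential image is closed under subobjects and quotients.
\end{lemma}

\begin{proof}
By (Q3), $\eta$ and $\varepsilon$ define a monoidal functor $\Tilt_\zeta\to\cC$, and hence a monoidal triangulated functor $\Phi:D^b(\Rep_\zeta)\to D^b(\cC)$. On Grothendieck rings it is the injective map $x\mapsto[X]$. So $\Phi$ kills no nonzero object of $\Rep_\zeta$.

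For $M\in\Rep_\zeta$ choose $W$ as in (Q4). The complex $\Phi M\ot\Phi W$ has cohomology only in degree $0$, and therefore so does $\Phi M$. Thus $\Phi$ restricts to an exact faithful monoidal functor $\Rep_\zeta\to\cC$.

The injection $\Hom(M,\one)\to\Hom(\Phi M,\one)$ is bijective for $M=V^{\ot n}$ by the dimension bound, and so for all tilting $M$. Every $M$ is a quotient of a tilting module, namely $M\ot W\ot W^*$, and so is the cokernel of a map of tilting modules. Hence the injection is always bijective. By rigidity $\Phi$ is fully faithful.

Now $\Phi L(n)$ is simple by Lemma~\ref{lemma-brick}. A simple subobject of $\Phi M$ is then isomorphic to some $\Phi L(n)$, and by fullness it comes from a subobject of $M$. The last claim follows by induction on the length of $M$.
\end{proof}

\section{Bracelets, Proof of Theorem~\ref{thm-bracelets}}\label{sec-bracelets}

\subsection{The closed torus}
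Let $H=\BZ\times\BZ^2$ with product $(m,v)(n,w)=(m+n+\det(v,w),v+w)$. Consider finite dimensional $H$-graded complex vector spaces with an antilinear involution taking degree $(n,v)$ to degree $(n,-v)$. They form a semisimple rigid monoidal category over $\mathbb{R}$. There is one simple object for each orbit $\{(n,\pm v)\}$, and its graded dimension is the sum of the elements of that orbit.

By the product-to-sum formula of \cite{FrG}, the Grothendieck ring is $\skein(\Sigma_{1,0};\BZ[q^{\pm1}])$, and the simple objects are the bracelets times powers of $q$. For $R=\BZ$, replace $H$ by $\BZ^2$. Thus (c) implies (a) and (b).

\subsection{Theorem~\ref{thm-bracelets}, abelian case}
Let $\cC$ be a rigid abelian monoidal category with simple unit and objects of finite length. Say that a self-dual simple object $X$ is {\em split} if
\[X\ot X\cong A\oplus X_2,\]
where $A$ is unipotent of length $2$ and $X_2\not\cong\one$ is simple.

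\begin{lemma}\label{lemma-split}
Let $X$ be simple with class $x$. Suppose $\hT_2(x)$ and $\hT_3(x)$ are the classes of simple objects $X_2$ and $X_3$, with $X_2\not\cong\one$. Then $X$ is self-dual and split.
\end{lemma}

\begin{proof}
The composition factors of $X\ot X$ are $\one,\one,X_2$. So $\one$ is a subobject or a quotient, and $X$ is self-dual. Hence $X\ot X$ and $X_2$ are self-dual as well.

The composition factors of $X\ot X_2$ are $X$ and $X_3$, so $X$ is a subobject or a quotient of it. By adjunction, $X_2$ is a quotient or a subobject of $X\ot X$, and by duality it is both. Since it has multiplicity one, it is a direct summand.
\end{proof}

Let $X$ be split, and identify $X\ot X$ with the algebra $X\ot X^*$. As $A$ is the largest unipotent subobject, it is a subalgebra. Since $A\ot X_2$ has no composition factor $\one$, the summand $X_2$ is a left $A$-submodule. So the projection $X\ot X^*\to A$ is $A$-linear. Modules will always be left modules; for example, $X$ is an $A$-module.

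\begin{lemma}\label{lemma-module}
(a) Let $M$ be an $A$-module and $W$ any object. A simple object of multiplicity one in $M\ot W$ admits an $A$-module structure.

(b) If $Y$ is a nonzero $A$-module, then $X\ot Y$ is not simple.
\end{lemma}

\begin{proof}
(a) A simple $A$-module $N$ is a quotient of $A\ot Y$ for any simple subobject $Y\subset N$. Hence all composition factors of $N$ in $\cC$ are isomorphic to $Y$. Apply this to a composition series of $M\ot W$ as an $A$-module.

(b) Let $\varepsilon:X\ot{}^*X\to\one$ be the evaluation. The composite
\[X\ot X^*\ot Y\longrightarrow A\ot Y\longrightarrow Y\]
is $A$-linear and nonzero. By adjunction it equals $(\varepsilon\ot Y)\circ(X\ot f)$ for a nonzero morphism $f:X^*\ot Y\to{}^*X\ot Y$.

Suppose $X\ot Y$ is simple. Then $f$ is invertible, so $\varepsilon\ot Y$ is $A$-linear. Therefore $(\ker\varepsilon)\ot Y$ is a submodule of $X\ot{}^*X\ot Y$. By faithfulness, $\ker\varepsilon$ is a submodule of $X\ot{}^*X$. The quotient $\one$ is then an $A$-module, which means that there is an algebra morphism $\chi:A\to\one$.

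It induces a unital ring homomorphism $\Hom(\one,A)\to\End(\one)$. This is injective, because $\Hom(\one,A)=\Hom(\one,X\ot X^*)\cong\End(X)$ is a division ring. But the inclusion of $\ker\chi\cong\one$ in $A$ is a nonzero element of its kernel, a contradiction.
\end{proof}

\begin{lemma}\label{lemma-nosplit}
Let $\cC$ be an abelian categorification of an admissible basis. Let $a$ be a nonseparating curve if $g\ge1$, or a non-peripheral curve if $g=0$. Then $a$ is not split.
\end{lemma}

\begin{proof}
Suppose $a$ is split. We use Lemma~\ref{lemma-module}(a), and the fact that reduced multicurves are simple.

Let $g\ge1$. By \eqref{eqn-abj}, $qb_1$ has multiplicity one in $a\ot b_0$, so it is an $A$-module. By \eqref{eqn-torus}, $Y=qu$ has multiplicity one in $qb_1\ot b_{-1}$, so it is an $A$-module too. If $g=0$, then $Y=\gamma_1\gamma_3$ has multiplicity one in $a\ot b_0$, and is an $A$-module.

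In both cases the class of $a\ot Y$ is a reduced multicurve times a power of $q$. So $a\ot Y$ is simple, contrary to Lemma~\ref{lemma-module}(b).
\end{proof}

In an abelian categorification of the bracelets basis, every curve is split by Lemma~\ref{lemma-split}. This contradicts Lemma~\ref{lemma-nosplit}. Thus (b) implies (c).

The same argument applies with marked points. Take a compact oriented surface with nonempty boundary, with marked points on each boundary component and none in the interior. Its skein algebra of curves and arcs at $q=1$, with boundary arcs inverted, has a bracelets basis \cite{MSW,Thu}. This is the theta basis of the associated cluster algebra \cite{MQ}.

\begin{corollary}\label{cor-theta}
If the marked surface is not a disk, its bracelets basis has no abelian categorification.
\end{corollary}

\begin{proof}
Choose a curve $a$ and an arc $x_0$ meeting it once. Let $x_{\pm1}$ be the Dehn twists of $x_0$ along $a$. Then $ax_0=x_1+x_{-1}$ and $x_1x_{-1}=x_0^2+yy'$, where $y$ and $y'$ are the loops parallel to $a$ based at the two ends of $x_0$. In a categorification, $a$ is split by Lemma~\ref{lemma-split}. So $x_1$ and then $yy'$ are $A$-modules. But $ayy'$ is a basis element, contrary to Lemma~\ref{lemma-module}(b).
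\end{proof}

\subsection{Theorem~\ref{thm-bracelets}, additive case}
Suppose the bracelets basis has an additive categorification. It is a Krull--Schmidt category. Let $X$ be an indecomposable object whose class is a curve. Then
\[X\ot X\cong X_2\oplus\one^{\oplus2},\qquad X^{\ot3}\cong X_3\oplus X^{\oplus3},\qquad X_2\ot X_2\cong X_4\oplus\one^{\oplus2},\]
where the $X_n$ are indecomposable and differ from $\one$ and $X$.

First we show that $X$ is self-dual. Let $\iota:\one^{\oplus2}\to X\ot X$ and $\pi:X\ot X\to\one^{\oplus2}$ be the inclusion and the projection. Modulo the radical, $\Hom(X,X^{\ot3})$ has dimension $3$ over the residue division ring of $\End(X)$. In this space the image of $\iota\ot X$ has dimension $2$, and the kernel of $X\ot\pi$ has dimension $1$. Hence there are components $\eta$ of $\iota$ and $\varepsilon$ of $\pi$ for which $z=(X\ot\varepsilon)(\eta\ot X)$ is invertible. Replacing $\eta$ by $(z^{-1}\ot X)\eta$, we may assume $z=\id$.

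The other zigzag $e=(\varepsilon\ot X)(X\ot\eta)$ then satisfies $\varepsilon(e\ot X)=\varepsilon$. It follows that $e$ is a nonzero idempotent, so $e=\id$. Thus $X$ is self-dual, and so is $X_2$. Every indecomposable object is a summand of a product of curves and an invertible object, so the category is rigid.

For $f:Y\to Z$, let $f^\sharp:\one\to Z\ot Y^*$ be the corresponding morphism. Call $f$ {\em negligible} if $f^\sharp$ lies in the radical, that is, has no left inverse. Negligible morphisms form an ideal under composition. Let $\kappa$ be the residue field of the commutative local ring $\End(\one)$. Modulo negligible morphisms, $\Hom(Y,Z)$ is a $\kappa$-vector space whose dimension is the multiplicity of $\one$ in $Z\ot Y^*$. Therefore
\[\End(X\ot X)/(\text{negligibles})\cong E\times M_2(\kappa),\]
where $E$ is a $2$-dimensional $\kappa$-algebra. In this ring any two commuting nilpotent elements have product $0$.

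Let $f\in\End(X)$ be non-invertible, hence nilpotent. Then $f\ot f=(f\ot X)(X\ot f)$ is negligible. If $\varphi$ were a left inverse of $f^\sharp$, then $\varphi\circ(X\ot\varphi\ot X^*)$ would be a left inverse of $(f\ot f)^\sharp$. So $f$ is negligible.

Now suppose $Z$ is indecomposable and $\one$ is a summand of $Z\ot X$. The inclusion is $f^\sharp$ and the projection is $\varepsilon(h\ot X)$, for some $f:X\to Z$ and $h:Z\to X$. Then $\varepsilon\circ(hf)^\sharp=\id$. So $hf$ is not negligible, hence is invertible, and $Z\cong X$.

However, in the bracelets basis the constant term of $b_1b_{-1}$ is $q^2+q^{-2}$ in \eqref{eqn-torus}, and $q^4+6+q^{-4}$ in \eqref{eqn-sphere}. So $\one$ is a summand of $Z\ot b_{-1}$, where $Z$ has class $q^nb_1$ for some $n$. Since $b_1\ne b_{-1}$, this is a contradiction. Thus (a) implies (c), and Theorem~\ref{thm-bracelets} is proved. \qed

\section{Lower and upper bounds, Proof of Theorem~\ref{thm-bounds}}\label{sec-bounds}

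Let $\Sigma$ and $B$ be as in Theorem~\ref{thm-bounds}. Call an element {\em positive} if it is an $R_+$-linear combination of $B$, and let $\supp y$ be the set of elements of $B$ occurring in $y$. Multicurves are positive, being products of curves.

\subsection{Triangularity}
Call a multicurve $\gamma$ {\em tame} if $\deg_\lambda x\le i(\lambda,\gamma)$ for all $x\in\supp\gamma$ and all curves $\lambda$. Curves and the empty multicurve are tame.

\begin{lemma}\label{lemma-step}
If $e$ is a curve and $\gamma e$ is a linear combination of tame multicurves, then $\gamma$ is tame.
\end{lemma}

\begin{proof}
By \eqref{eqn-deg} and tameness, every $y\in\supp(\gamma e)$ has $\deg_\lambda y\le i(\lambda,\gamma)+i(\lambda,e)$. If $x\in\supp\gamma$, positivity gives $\supp(xe)\subset\supp(\gamma e)$. So $\deg_\lambda(xe)$ obeys the same bound, and we apply \eqref{eqn-deg} again.
\end{proof}

\begin{lemma}\label{lemma-tame}
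Every multicurve is tame.
\end{lemma}

\begin{proof}
First let $\gamma=a_1^{n_1}\cdots a_r^{n_r}$ with all $a_i$ nonseparating. We use induction on $r\ge1$. The graph dual to $a_1\cup\dots\cup a_r$ has no separating edge. So either it has a cycle of length at least $2$, or it has a single vertex. In both cases there is a curve $e$ meeting each $a_i$ at most once, and meeting at least $\min(r,2)$ of them.

By \eqref{eqn-abj}, $\gamma e$ is a combination of multicurves $e'\gamma'$. Here $e'$ is a nonseparating curve obtained from $e$ by Dehn twists, and $\gamma'$ is the part of $\gamma$ disjoint from $e$. If $r=1$ these are curves. If $r\ge2$ they have fewer than $r$ distinct components. So $\gamma$ is tame by Lemma~\ref{lemma-step}.

In general, fix a nonseparating curve $\rho$ disjoint from $\gamma$. For a separating curve $a$ disjoint from $\rho$, let $h(a)\ge1$ be the genus of the side of $a$ not containing $\rho$. Put $h(a)=0$ for nonseparating $a$, and extend $h$ additively to multicurves disjoint from $\rho$. We use induction on $h(\gamma)$, the case $h(\gamma)=0$ being done.

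Write $\gamma=\gamma'a^n$, where the component $a$ has maximal $h(a)$ and does not occur in $\gamma'$. Some arc joins $a$ to $\rho$ and misses the other separating components of $\gamma$. Stop it when it first meets $\rho$ or a component of $\gamma'$, and call that curve $\gamma_1$. The arc determines a pair of pants bounded by $a$, $\gamma_1$ and a third curve $\gamma_2$, and both $\gamma_1$ and $\gamma_2$ are nonseparating.

On the other side of $a$, choose a pair of pants in the complement of $\gamma'$, bounded by $a$ and two curves $\gamma_3,\gamma_4$. Either these two are nonseparating, or they are separating with $h(\gamma_3)+h(\gamma_4)=h(a)$. In both cases $h(\gamma_3),h(\gamma_4)<h(a)$.

The two pairs of pants form a four-holed sphere as in Section~\ref{sec-curves}, and its curves $b_j$ are nonseparating. By \eqref{eqn-abj}, $\gamma b_0$ is a combination of the multicurves
\[\gamma'b_j\qquad\text{and}\qquad\gamma'a^i\gamma_s\gamma_t,\quad i<n,\ s\in\{1,2\},\ t\in\{3,4\}.\]
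They are disjoint from $\rho$ and have smaller $h$ than $\gamma$. Lemma~\ref{lemma-step} completes the induction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-bounds}}
Suppose $i(\lambda,\mu)\le i(\lambda,\gamma)$ for all curves $\lambda$. Then $\mu$ is disjoint from $\gamma$, so one pants decomposition contains the components of both. Each pants curve is crossed by a curve $\lambda$ missing the others, and hence $\mu\le\gamma$.

Let $V_\gamma$ be the span of the multicurves $\mu\le\gamma$. By Lemma~\ref{lemma-tame}, $V_\gamma$ is spanned by a subset of $B$. So is $V'_\gamma=\sum_{\mu<\gamma}V_\mu$. The quotient $V_\gamma/V'_\gamma$ is free of rank one, so exactly one element $B_\gamma$ of $B$ lies in $V_\gamma\setminus V'_\gamma$. Every element of $B$ arises in this way, since the $V_\gamma$ span the algebra. The coefficient of $B_\gamma$ in $\gamma$ is a unit lying in $R_+$, hence a power of $q$. After rescaling, $B_\gamma-\gamma\in V'_\gamma$.

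For the lower bound, choose a pants decomposition $a_1,\dots,a_r$ containing the components of $\gamma$, and write
\[B_\gamma=\sum_{v\in\BZ_+^r}t_v\,\hT_{v_1}(a_1)\cdots\hT_{v_r}(a_r),\qquad t_v\in R.\]
Choose a multicurve $e$ with $N_i=i(a_i,e)>0$ for all $i$. For $w\in\BZ^r$, let $e_w$ be obtained from $e$ by adding $w$ to its Dehn--Thurston twist coordinates. These multicurves are distinct, and each of their components crosses some $a_i$.

Let $F$ be the span of the multicurves $\mu$ with $\sum_i i(a_i,\mu)<\sum_iN_i$. It is stable under multiplication by the $a_i$, it is spanned by a subset of $B$, and $B_{e_w}\equiv e_w$ modulo $F$. In the product $a_ie_w$, every resolution other than the two extreme ones lies in $F$; see \cite[Proposition~3.1]{ASS}. So, with $\epsilon_i$ the $i$-th unit vector and a suitable sign convention for twists,
\[a_ie_w\equiv q^{N_i}e_{w+\epsilon_i}+q^{-N_i}e_{w-\epsilon_i}\pmod F.\]
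It follows that the coefficient of $B_{e_v}$ in the positive element $B_\gamma e$ is $t_v$ times a power of $q$. Thus $t_v\in R_+$, and $B$ is admissible. Lemma~\ref{lemma-admissible} now gives (a) and (b).

Finally let $R=\BZ[q^{\pm1}]$. By (a), the multicurves and the $B_\gamma$ have the same $\BZ$-span. So the coefficient of each power of $q$ in a positive element is positive. By \eqref{eqn-lowest}, $S_n(a)$ is positive for every curve $a$. Bands are products of such elements, which proves (c). \qed

\section{Simple objects, Proof of Theorems~\ref{thm-simple} and~\ref{thm-poly}}\label{sec-simple}

Let $\cC$ be a tensor categorification of a basis $B$ as in either theorem. The basis is admissible, after rescaling, by Theorem~\ref{thm-bounds} or by \cite{LTY}. By Lemma~\ref{lemma-admissible}, reduced multicurves are simple objects. Moreover, if the class of an object is an integer polynomial in disjoint curves, then its composition factors are of the form $B_\mu$, where $\mu$ involves only those curves.

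\subsection{Duality}

\begin{lemma}\label{lemma-dual}
Every $B_\gamma$ is self-dual.
\end{lemma}

\begin{proof}
Duality induces an anti-automorphism of $\skein(\Sigma;R)$ which inverts $q$. Composing it with the bar involution gives an $R$-algebra automorphism $\sigma$. It suffices to show that $\sigma$ fixes every curve, since $B_\gamma$ has integer coefficients and so is bar-invariant.

The composition factors of $a\ot a$ are $B_{a^2}$ and $m_a\le2$ copies of $\one$. If $m_a\ge1$, then $\one$ is a subobject or a quotient, so $\sigma(a)=a$.

For $B=B_P$, the number $m_a$ does not depend on $a$. It is not $0$, since otherwise \eqref{eqn-torus} or \eqref{eqn-sphere} would have a negative constant term in $B$.

Now let $\Sigma$ be closed. If $a$ and $b$ meet once, then \eqref{eqn-torus} at $q=1$ gives $m_a+m_b\ge2$. So if $a$ is nonseparating with $m_a=0$, then $\sigma$ fixes all the $b_j$. By \eqref{eqn-abj}, $\sigma(a)b_0=ab_0$, and hence $\sigma(a)=a$. Thus $\sigma$ fixes all nonseparating curves. If $a$ is separating, choose all four $\gamma_i$ nonseparating. Then $\sigma$ fixes the $b_j$ and $c_0$, and \eqref{eqn-abj} again gives $\sigma(a)=a$.
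\end{proof}

\subsection{Powers of a curve}

\begin{proposition}\label{prop-catalan}
For every non-peripheral curve $a$ and every $n\ge0$,
\[\dim\Hom(a^{\ot n},\one)\le C_{n/2}.\]
\end{proposition}

\begin{proof}
Let $\beta_j$ be the simple object of class $q^{\nu j}b_j$. By \eqref{eqn-abj}, the composition factors of $a\ot\beta_j$ are $\beta_{j+1}$, $\beta_{j-1}$ and, if $a$ is separating, two more. Each of these two has class $q^{\nu j}\gamma_s\gamma_t$ with $s\in\{1,2\}$ and $t\in\{3,4\}$.

{\em Step 1: $\End(a\ot\beta_0)=k$.} This space is $\Hom(a\ot a,b_0\ot b_0)$. The only composition factor that $a\ot a$ and $b_0\ot b_0$ can share is $\one$, so every morphism between them has unipotent image.

Suppose $b_0\ot b_0$ had a unipotent subobject of length $2$. The quotient would be $B_{b_0^2}$, which by duality would also be a subobject. Then $b_0$ would be split, contrary to Lemma~\ref{lemma-nosplit}. So every morphism factors through the unique subobject $\one$ of $b_0\ot b_0$. Since $\Hom(a\ot a,\one)=k$, the claim follows.

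{\em Step 2.} The object $a\ot\beta_0$ is not simple. By Step 1, $\beta_1$ cannot be both a quotient and a subobject of it. Also $\Hom(\beta_1,a\ot\beta_0)\cong\Hom(a\ot\beta_1,\beta_0)$. Hence we can write $\{0,1\}=\{j_0,j_1\}$ so that
\[\Hom(a\ot\beta_{j_0},\beta_{j_1})=0.\]
Define $N(n,j)=\dim\Hom(a^{\ot n}\ot\beta_{j_0},\beta_j)$. We claim that
\begin{equation}\label{eqn-barrier}
N(n,j_1)=0\qquad\text{for all }n\ge0.
\end{equation}
This holds for $n=0$ and $n=1$. That is, neither $\one$ nor $a$ is a subobject of $Z=\beta_{j_1}\ot\beta_{j_0}^*$. If $N(n,j_1)\ne0$, there is a nonzero morphism $a^{\ot n}\to Z$, so $Z$ has a simple subobject of the form $B_{a^i}$. The class of $Z$ is a power of $q$ times \eqref{eqn-b1b0} or its image under the bar involution. So the only composition factors of $Z$ of that form are among $\one$ and $a$. This proves \eqref{eqn-barrier}.

{\em Step 3.} Let $W$ be one of the two extra composition factors of $a\ot\beta_j$. Up to a power of $q$, the class of $W\ot\beta_{j_0}^*$ is the reduced multicurve $\gamma_s\gamma_tb_{j_0}$. So this object is simple, and it is not a composition factor of $a^{\ot n}$. Hence $\Hom(a^{\ot n}\ot\beta_{j_0},W)=0$. By left exactness,
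\[N(n+1,j)=\dim\Hom(a^{\ot n}\ot\beta_{j_0},a\ot\beta_j)\le N(n,j+1)+N(n,j-1).\]
Now $N(0,j)$ is $1$ for $j=j_0$ and $0$ otherwise. Together with \eqref{eqn-barrier}, this bounds $N(n,j_0)$ by the number of walks with $n$ steps $\pm1$ from $j_0$ to $j_0$ which avoid the neighboring site $j_1$. That number is $C_{n/2}$. Finally, tensoring with $\beta_{j_0}$ embeds $\Hom(a^{\ot n},\one)$ in a space of dimension $N(n,j_0)$.
\end{proof}

Write $\delta_a=-\zeta_a-\zeta_a^{-1}$. By Lemma~\ref{lemma-dual} and Proposition~\ref{prop-catalan}, Lemma~\ref{lemma-recognize} applies to every non-peripheral curve $a$ and gives a functor $\Phi_a$. The object $L_a(n)=\Phi_aL(n)$ is simple, and its class $P_n^{\zeta_a}(a)$ is monic of degree $n$ in $a$. So
\begin{equation}\label{eqn-powers}
B_{a^n}=P^{\zeta_a}_n(a).
\end{equation}
This proves Theorem~\ref{thm-simple}(a) and Theorem~\ref{thm-poly}(a).

\begin{remark}
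By Step 1 and Lemma~\ref{lemma-brick}, for $R=\BZ$ the objects $a\ot b_0$ and $b_0\ot a$ are not isomorphic. So $\cC$ is neither braided nor semisimple, although its Grothendieck ring is commutative.
\end{remark}

\subsection{Proof of Theorem~\ref{thm-simple}(b)}

\begin{lemma}\label{lemma-commute}
Let $Y=B_\mu$, and let $a$ be a curve which is disjoint from $\mu$ and is not one of its components.

(a) If $L_a(n)\ot Y\cong Y\ot L_a(n)$, then this object is simple.

(b) If $a\ot Y$ or $Y\ot a$ is simple, then $L_a(n)\ot Y\cong Y\ot L_a(n)$ for all $n$.
\end{lemma}

\begin{proof}
(a) Put $X=L_a(n)$. The object $X\ot Y$ is self-dual by hypothesis, and so are its composition factors. By Lemma~\ref{lemma-brick} it suffices to show that
\[\End(X\ot Y)\cong\Hom(X\ot X,Y\ot Y)\]
is one-dimensional. The only common composition factor of $X\ot X$ and $Y\ot Y$ is $\one$. So the image of a morphism between them is a unipotent quotient of $X\ot X$. It lies in the image of $\Phi_a$, and by (Q1) it is a direct sum of copies of $\one$. The morphism is therefore a sum of composites $X\ot X\to\one\to Y\ot Y$, and these span a one-dimensional space.

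(b) The objects $a\ot Y$ and $Y\ot a$ have the same class, so both are simple and there is an isomorphism between them. Iterating it gives isomorphisms $r_n:a^{\ot n}\ot Y\to Y\ot a^{\ot n}$. We have
\[\Hom(Y,Y\ot a\ot a)\cong\End(Y\ot a)=k,\qquad\Hom(a\ot a\ot Y,Y)\cong\End(a\ot Y)=k.\]
So $r_2(\eta\ot Y)$ is a nonzero multiple of $Y\ot\eta$, and $(Y\ot\varepsilon)r_2$ is a nonzero multiple of $\varepsilon\ot Y$. Thus $r_n$ respects the image of each cup and the kernel of each cap. By (Q2) it induces the required isomorphism.
\end{proof}

Let $a_1,\dots,a_r$ be distinct disjoint curves. For $i\ne j$ the object $a_i\ot a_j$ is simple, being a reduced multicurve. By Lemma~\ref{lemma-commute} with $Y=a_j$, the object $L_{a_i}(n_i)\ot a_j$ is simple. By part (b) of the lemma with $a=a_j$ and $Y=L_{a_i}(n_i)$, the objects $L_{a_i}(n_i)$ and $L_{a_j}(n_j)$ commute up to isomorphism.

Part (a) of the lemma and induction on $r$ now show that
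\[L_{a_1}(n_1)\ot\dots\ot L_{a_r}(n_r)\]
is simple. By \eqref{eqn-powers} its class has leading term $\gamma=a_1^{n_1}\cdots a_r^{n_r}$, so it is $B_\gamma$. As $\gamma$ is arbitrary, we have found all the simple objects. \qed

\subsection{Proof of Theorem~\ref{thm-poly}(b)}
The pivotal dimension is a ring homomorphism $d:\skein(\Sigma;R)\to k$ \cite[Section~4.7]{EGNO}, and $d(q)=1$. A self-dual simple object $X$ has $d(X)=\pm\delta_X$, the sign being its Frobenius--Schur indicator.

Fix a nonseparating curve $a$ and put $\zeta=\zeta_a$. By \eqref{eqn-char}, it suffices to show that $\zeta^2$ cannot have finite order $\ell\ge2$. Suppose it does. Then $\ell$ is the least $n$ with $P_n\ne S_n$. For any parameter $\xi$, the least $n$ with $P^\xi_n\ne S_n$ is the least $n\ge1$ for which the quantum integer $[n]_\xi$ vanishes. Since $(P_n)=(P_n^{\zeta_{b_j}})$, we get
\[S_{\ell-1}(d(b_j))=\pm[\ell]_{\zeta_{b_j}}=0\qquad\text{for all }j.\]

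Write $d(a)=z+z^{-1}$ with $z=\pm\zeta$. By \eqref{eqn-abj}, there are $\alpha,\alpha'\in k$ with $d(b_j)=\alpha z^j+\alpha'z^{-j}$. The expression
\[w^{\ell-1}S_{\ell-1}(\alpha w+\alpha'w^{-1})\]
is a polynomial in $w^2$ of degree at most $\ell-1$. It vanishes at the $\ell$ distinct values $w^2=z^{2j}$, so it is zero. Its extreme coefficients give $\alpha=\alpha'=0$. Hence $\delta_{b_0}=0$, which means $P_2=x^2-2$. So $\ell=2$, and $k$ does not have characteristic $2$.

Now let $y$ be any curve, possibly peripheral. The object $y\ot y$ has length $3$ and contains $\one$ twice. If $\delta_y\ne0$, one copy of $\one$ is a direct summand, and the other is a subobject or a quotient of the complement. This is impossible, since $\Hom(\one,y\ot y)$ and $\Hom(y\ot y,\one)$ are one-dimensional. So $d$ vanishes on every curve. Applying $d$ to \eqref{eqn-torus} gives $0=-2$, a contradiction. \qed

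\end{document}
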